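# Localisation of a Fast Minority Species in a Reaction-Diffusion System

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a dilute species $B$ which is destroyed on contact with an annihilating or coagulating species $A$. In dimension $d=2-\epsilon$ the $B$ density decays as $t^{-\theta}$, and $\theta$ is known to first order in $\epsilon$. That expansion fails when the ratio $\delta=D_B/D_A$ is large. We sum the loop expansion in the limit $\epsilon\to0$ with $\epsilon\delta$ fixed, and find a localisation transition. For pure annihilation it occurs at a value of $\epsilon\delta$ between $4.19$ and $4.5$. Below it we obtain the leading contribution of every loop order. Above it the survivors are confined to an expanding cavity, and $\theta$ eventually grows as $(\delta/\epsilon)^{1/2}$, far below the Smoluchowski prediction. We find this law in closed form and compute its one loop correction. In two dimensions a fast species decays as $\exp[-C\sqrt\delta\,(\ln t)^{3/2}]$, with $C$ explicit, and the accepted power law begins only when $\ln t$ is of order $\delta$.

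## 1 Introduction

Howard [1] studied the competing reactions $A+A\to\emptyset$, $B+B\to\emptyset$ and $A+B\to\emptyset$. Whatever the initial densities, he found that the more mobile species ends up in the minority, and he calculated its decay exponent to one loop. He also noted that the answer becomes unphysical when the two diffusion constants are very different. This paper determines the exponent in that regime.

We call the minority species $B$ and neglect its self-interaction. We set $D_A=1$ and $D_B=\delta$, so that the exponents $\beta$ and $\alpha$ of [1] correspond to $\delta<1$ and $\delta>1$. The $A$ particles may coagulate at rate $\lambda_c$ as well as annihilate at rate $\lambda_a$. These rates enter through
$$Q=\frac{\lambda_c+\lambda_a}{\lambda_c+2\lambda_a},$$
and the model of [1] has $Q=1/2$. The $B$ density is proportional to the survival probability $Z(t)\sim t^{-\theta}$ of one particle.

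The problem was first treated in the Smoluchowski approximation [2]. Renormalisation group (RG) results began with [1,3]. The most general is the one loop formula of Rajesh and Zaboronski [4] for all $Q$ and $\delta$, which extends [5] and was confirmed in [6]. The authors of [4] expected their expansion to fail at large $\delta$, and suggested that Smoluchowski theory would do better there.

In $d=1$ the exponent is known exactly for $\delta=0$ [7] and for $Q=1$ [8], and to first order in $\delta$ or $Q$ [9]. A prescribed square-root boundary has also been solved [10]. None of these results covers a fast diffusing particle near two dimensions.

Our method combines the semiclassical treatment of reaction kinetics [11] with the large deviation theory of Donsker and Varadhan [12]. For *static Poisson* traps, related variational problems and thresholds were found by van den Berg, Bolthausen and den Hollander [13] and by Merkl and Wüthrich [14]. Bass and Chen [15] found the analogous threshold for Brownian self-intersections. Here the traps move, react and thin out, so their own large deviations must be optimised together with those of the particle.

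We now summarise the results. Let $g=2\pi\epsilon\delta$. As $\epsilon\to0$ at fixed $g$,
$$\theta=\frac{\Theta(g)}{2\pi\epsilon}\,[1+o(1)], \tag{1}$$
where $\Theta$ is given by the variational problem (14).

There is a threshold $g_c=2\pi\epsilon\delta_c$ such that $\Theta=Qg$ for $g\le g_c$ and $\Theta<Qg$ for $g>g_c$. For $1/2\le Q\le3/4$,
$$4.19\approx\frac{9N_c}{8\pi}\;\le\;Q(3-2Q)\,\epsilon\delta_c\;\le\;\frac92 , \tag{2}$$
where $N_c\approx11.70$ is the norm of the Townes soliton. For $Q>3/4$ the upper bound still holds, and $\epsilon\delta_c\ge N_c/\pi\approx3.72$.

For $\delta$ below the lower bound, the one loop exponent $\theta_1$ is corrected at order unity by all the higher loops:
$$\theta=\theta_1-\Phi(h)+o(1),\qquad h=Q\left(1-\tfrac23Q\right)g . \tag{3}$$
The single function $\Phi$, defined in (20), is independent of $Q$.

Far above the threshold,
$$\theta\simeq j_0\arcsin\sqrt Q\;\sqrt{2\delta/\epsilon}, \tag{4}$$
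where $j_0\approx2.405$ is the first zero of the Bessel function $J_0$. For the model of [1] this gives $\theta\simeq2.67\sqrt{\delta/\epsilon}$. Equations (24) and (25) extend (4) to the next order in $\epsilon$.

In $d=2$, for $\ln\delta\ll\ln t\ll\delta$, we find
$$\ln Z(t)\simeq-\tfrac23\,j_0\arcsin\sqrt Q\;\sqrt\delta\,(\ln t)^{3/2}. \tag{5}$$
For annihilation, the power law of [1,4] begins at a time $t_c$ with $0.44\,\delta\lesssim\ln t_c\lesssim0.48\,\delta$.

These results are derived by saddle point and perturbative methods, as is usual for this field theory; they are not theorems about the particle system. The bounds (2) are exact statements about the functional (14).

Section 2 recalls the existing predictions and shows by an elementary argument that they must fail. Section 3 derives the variational problem, and section 4 extracts the exponents. Section 5 concludes, and two calculations are left to appendices.

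## 2 The Smoluchowski and One Loop Predictions

The Smoluchowski exponent [2,4] is
$$\theta_S=dQ\left(\frac{1+\delta}2\right)^{d/2}.$$
The one loop exponent [1,4,6] is
$$\theta_1=Q(1+\delta)\left[1-\frac\epsilon2\left(\frac32+\ln\frac{1+\delta}2+\frac{Q(1+\delta)}2f(\delta)\right)\right], \tag{6}$$
with
$$f(\delta)=1-2\delta+2\delta\ln\frac2{1+\delta}+(1-\delta^2)\left[{\rm Li}_2\!\left(\frac{\delta-1}{\delta+1}\right)-\frac{\pi^2}6\right].$$
At large $\delta$ we have $f\simeq-4\ln\delta/3\delta$, and so
$$\theta_1=Q\delta\left[1-\frac\epsilon2\left(1-\tfrac23Q\right)\ln\delta+O(\epsilon)\right]. \tag{7}$$
Both formulae therefore suggest that $\theta\simeq Q\delta$ as long as $\epsilon\ln\delta\ll1$.

To see that this is wrong, take $Q=1-1/q$ with $q$ an integer, and let the $A$ reactions be instantaneous. The $A$ system can then be built from purely coagulating walkers. Give each initial walker an independent uniform charge modulo $q$, add the charges on coagulation, and count a cluster as a particle if its charge is nonzero. Let $\rho(t)$ be the density of all clusters.

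Fix a growing ball $R_t$. Remove each cluster when it first enters the ball, and let $N$ be the number removed. The removed clusters are built from disjoint sets of walkers. Given their paths, all of them are therefore neutral with probability $q^{-N}$, in which case no $A$ particle ever enters. By Jensen's inequality this happens with probability at least $q^{-\langle N\rangle}$.

The clusters which remain are a subset of those in the undisturbed system. If the radius of $R_t$ is much larger than $\sqrt t$, diffusion through its surface is small compared with the volume swept out. Hence $\langle N\rangle\lesssim\int\rho\,d|R_t|$.

The $B$ particle certainly survives if it also stays inside $R_t$. Let $\Lambda_d$ be the lowest Dirichlet eigenvalue of the ball of unit volume. Then
$$-\ln Z\lesssim\int\left[\ln q\;\rho(t)\,d|R_t|+\delta\,\Lambda_d\,|R_t|^{-2/d}\,dt\right]. \tag{8}$$

In $d=2$ we have $\Lambda_2=\pi j_0^2$ and $\rho\simeq\ln t/4\pi t$ [16]. Choosing $|R_t|=2\pi j_0\,t\,(\delta/\ln q\ln t)^{1/2}$ gives, for $1\ll\ln t\ll\delta$,
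$$-\ln Z\lesssim\tfrac23\,j_0\sqrt{\ln q}\;\sqrt\delta\,(\ln t)^{3/2}. \tag{9}$$
This is much smaller than $Q\delta\ln t$. Survival is therefore dominated by configurations which perturbation theory misses.

## 3 The Field Theory Approach

After a rescaling of the fields, the action is [4,6]
$$S=\int d^dx\,dt\left[\bar a(\partial_t-\nabla^2)a+\lambda\,\bar a(1+\bar a)a^2+\bar b(\partial_t-\delta\nabla^2)b+\lambda'(Q+\bar a)\,a\,\bar bb\right]. \tag{10}$$
The mean $\langle a\rangle=\rho(t)$ is the density of the coagulating system, and the true $A$ density is $Q\rho$. The initial $A$ density is irrelevant at late times, so we take it to be infinite. We follow one $B$ particle from time $1$ to time $T$.

### 3.1 Renormalisation

The only divergences are the two-body ladders [1,17]. At time scale $\tau$, the renormalised rates are $\tau^{-\epsilon/2}$ times the fixed point values
$$\lambda^*=\frac{(8\pi)^{d/2}}{2\Gamma(\epsilon/2)}\simeq2\pi\epsilon,\qquad \lambda'^*=\frac{[4\pi(1+\delta)]^{d/2}}{\Gamma(\epsilon/2)}\simeq2\pi\epsilon(1+\delta).$$
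When $\delta\sim1/\epsilon$, the first coupling is small and the second is of order one.

At time $t$ the important time scales run from $t/\delta$ to $t$. Over this range the rates change only by a factor $1+O(\epsilon\ln\delta)$. By scale invariance, $\theta$ can be read off from any window with $1\ll\ln T\ll1/\epsilon$. To leading order we may therefore put
$$d=2,\qquad \lambda=2\pi\epsilon,\qquad \lambda'=\lambda\delta=g,$$
with the ladders understood to have been absorbed.

### 3.2 The Variational Problem

Write $a=n/\lambda$ and $\bar a=-u$. The $A$ part of the action is then $1/\lambda$ times a functional with no parameters.

In given fields $u$ and $n$, the $B$ particle evolves under the operator $\delta\,[-\nabla^2+(Q-u)n]$. It relaxes in a time of order $t/\delta$, whereas the fields change in a time of order $t$. Its propagator is thus $\exp(-\delta\int E\,dt)$ to leading order, where $E$ is the bottom of the spectrum of the operator in brackets.

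We express $E$ by the Rayleigh principle, with a function $\psi(x,t)$ normalised by $\int\psi^2d^2x=1$. Since $\delta=g/\lambda$, the total action is
$$\frac1\lambda\int d^2x\,dt\left[g|\nabla\psi|^2+nW-u(1-u)n^2\right], \tag{11}$$
where
$$W=\partial_tu+\nabla^2u+V(Q-u),\qquad V=g\psi^2 . \tag{12}$$
Here $V=0$ for $t<1$. The free final state requires $u(x,T)=0$, and the infinite initial density requires $u(x,0)=0$.

The integral over $n$ is Gaussian. As $\lambda\to0$, the $A$ fields therefore contribute $e^{-F[V]/\lambda}$, with
$$F[V]=\min_{0\le u\le1}\int d^2x\,dt\;\frac{W^2}{4u(1-u)} . \tag{13}$$
This gives (1), with
$$\Theta(g)=\lim_{T\to\infty}\frac1{\ln T}\,\min_\psi\left\{g\int_1^Tdt\int d^2x\,|\nabla\psi|^2+F[g\psi^2]\right\}. \tag{14}$$

Both terms are costs of rare events, which is why the saddle point is a minimum.

- The first term is the Donsker–Varadhan cost for the $B$ path to have occupation density $\psi^2$. Such a path strikes an $A$ particle at $x$ at rate $V(x,t)$.
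- The second term is the small noise cost of the Wright–Fisher equation dual to coagulation [18]. In reversed time, that equation has drift $\nabla^2u+V(Q-u)$ and noise variance $2\lambda u(1-u)$.

Fluctuations about the minimum are smaller by a factor $\lambda$, up to logarithms. The $B$ coupling has not been assumed small.

One general property follows at once. The quantity $e^{-F/\lambda}$ is the average of $\exp(-\int V\times\text{density of }A)$, so $F$ is concave in $V$, with $F[0]=0$. It follows that $F[g\psi^2]/g$ is non-increasing in $g$, and hence so is $\Theta(g)/g$.

## 4 Exponent Calculations

### 4.1 The Threshold

Suppose first that $\psi^2$ is spread over an area $Lt$ with $L\gg1$. Then $V$, $u$ and $\nabla^2$ each carry a factor $1/L$. At first order the minimum in (13) is attained by
$$u_1(x,t)=Q\,t^2\int_t^T\frac{V(x,\tau)}{\tau^2}\,d\tau ,$$
which satisfies $\partial_tu_1+QV=2u_1/t$. With $u=u_1$, the integrand of (13) is
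$$\frac{u_1}{t^2}+\frac{u_1^2}{t^2}+\frac{\nabla^2u_1-Vu_1}{t}+O(L^{-3}).$$

The Laplacian integrates to zero. Define
$$K[V]=\int d^2x\iint_{\tau<t}\frac{\tau}{t^2}\,V(x,\tau)V(x,t)\,d\tau\,dt .$$
Exchanging the order of the time integrals gives
$$\int\frac{u_1}{t^2}=Q\int\frac Vt,\qquad \int\frac{u_1^2}{t^2}=\frac23Q^2K,\qquad \int\frac{Vu_1}{t}=QK .$$
Therefore
$$F[V]=Q\int\frac{V}{t}\,d^2x\,dt-Q\left(1-\tfrac23Q\right)K[V]+O(L^{-2}\ln T). \tag{15}$$

The first term equals $Qg\ln T$. Letting $L\to\infty$ shows that $\Theta\le Qg$, which is the mean field value. The second term is a self-attraction of the $B$ path: a place where no trap was met earlier is likely to be safe again.

In two dimensions this attraction and the confinement cost both scale as $1/L$, so their coefficients decide the outcome. Take
$$\psi^2=\frac{2}{Lt\,(1+y)^3},\qquad y=\frac{\pi|x|^2}{Lt}.$$
The integrals needed are elementary:
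$$\int|\nabla\psi|^2d^2x=\frac{18\pi}{Lt}\int_0^\infty\frac{y\,dy}{(1+y)^5}=\frac{3\pi}{2Lt},\qquad \int_t^\infty\frac{t}{\tau^2}\,\psi^2(x,\tau)\,d\tau=\frac1{Lt\,(1+y)^2}.$$
The second of these gives $K[g\psi^2]\simeq g^2\ln T/2L$. With $h$ as in (3),
$$\Theta\le Qg+\frac{g}{2L}\,(3\pi-h)+O(L^{-2}). \tag{16}$$
Hence $\Theta<Qg$ whenever $h>3\pi$. This is the upper bound in (2).

For the lower bound we must consider all $\psi$, including narrow and time dependent ones. In appendix A we show that, for every $V$,
$$F[V]\ge\int d^2x\,dt\left[\frac{QV}{t}-\kappa V^2\right],\qquad
\kappa=\begin{cases}\tfrac29\,Q(3-2Q),&\tfrac12\le Q\le\tfrac34,\\[2pt] \tfrac14,&Q>\tfrac34 .\end{cases} \tag{17}$$
We combine this with the sharp Gagliardo–Nirenberg inequality in the plane [19],
$$\int\psi^4\le\frac2{N_c}\int|\nabla\psi|^2\int\psi^2 .$$
The expression in braces in (14) is then at least
$$Qg\ln T+g\left(1-\frac{2\kappa g}{N_c}\right)\int dt\,d^2x\,|\nabla\psi|^2 . \tag{18}$$
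Thus $\Theta=Qg$ exactly for $g\le N_c/2\kappa$, which gives the lower bounds on $\epsilon\delta_c$.

Since $\Theta/g$ is non-increasing, there is a single threshold $g_c$, and $\Theta$ is not analytic there. No finite order of the $\epsilon$ expansion can show this behaviour.

### 4.2 Below the Threshold

For $g<N_c/2\kappa$ no localised configuration competes with free diffusion. We can then expand in the $B$ vertex for a fixed path $X_t=\sqrt\delta\,Y_t$, where $Y$ has unit diffusion constant. The potential is $V=g\,\delta^{(2)}(x-X_t)$.

The connected term with $k$ such vertices carries a factor $g^k/\lambda$. It also contains $k-1$ delta functions of differences of $X$, which supply a factor $\delta^{1-k}$. It is therefore of order $g\lambda^{k-2}$, up to powers of $\ln\delta$. Terms with $k\ge3$ vanish in our limit, as do the $A$ loop corrections to the term with $k=2$.

By (15), the term with $k=2$ contributes to $\ln Z$ the amount
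$$h\iint_{1<\tau<t<T}\frac{\tau}{t^2}\,\delta^{(2)}(Y_t-Y_\tau)\,d\tau\,dt . \tag{19}$$
Diffusion of the $A$ particles smears this delta function over a distance of order $\sqrt{t/\delta}$ or less.

The mean of (19) is the one loop correction. Its logarithmic part is $(h/4\pi)\ln\delta\,\ln T$, which lowers $\theta$ by $\tfrac12\epsilon Q\delta(1-\tfrac23Q)\ln\delta$. This reproduces (7), and so checks the coefficient in (15) against [1,4].

Once the mean is subtracted, the self-intersection integral has a finite limit as the smearing is removed [15,20]. Call this limit $h\,\mathcal G_T$. Averaging its exponential over $Y$ gives (3), with
$$\Phi(h)=\lim_{T\to\infty}\frac{\ln\langle e^{h\mathcal G_T}\rangle}{\ln T}. \tag{20}$$

The $m$th cumulant of $\mathcal G_T$ gives the part of the $m$ loop exponent which dominates at large $\delta$. That part is of order $(\epsilon\delta)^m$. For example,
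$$\Phi(h)=\frac{h^2}{16\pi^2}\int_0^1\tau'd\tau'\int_0^1\frac{dt}{t^2}\int_0^t\tau\,d\tau\left[\frac1{ll'-o^2}-\frac1{ll'}\right]+O(h^3), \tag{21}$$
where $l=t-\tau$, $l'=1-\tau'$, and $o$ is the length of the overlap of $[\tau,t]$ and $[\tau',1]$.

By Jensen's inequality $\Phi\ge0$, so the higher loops lower the exponent. The true expansion parameter is $\epsilon\delta$, and not $\epsilon\ln\delta$ as (7) suggests.

If $Y$ is confined by the trial function of section 4.1, it contributes $(h-3\pi)/2L$ to (20). For $h>3\pi$ this is unbounded as $L\to0$, so $\Phi$ is infinite. The summed perturbation series thus signals the same instability as (16).

### 4.3 Far Above the Threshold

For $g\gg1$, rescale $x=g^{1/4}x'$ and $\psi=g^{-1/4}\psi'$. The functional in (14) becomes
$$\sqrt g\int dt\,d^2x'\left[|\nabla'\psi'|^2+\frac{\left(\partial_tu+g^{-1/2}\nabla'^2u+g^{1/2}\psi'^2(Q-u)\right)^2}{4u(1-u)}\right]. \tag{22}$$
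As $g\to\infty$, the last term in the numerator forces $u=Q$ wherever $\psi'\neq0$. The Laplacian matters only in a thin layer at the edge of that region, and gives a surface correction.

Outside the region, put $u=\sin^2\chi$. The second term in (22) is then simply $(\partial_t\chi)^2$.

Consider a point which is first visited at time $t_*$. There $\chi$ must rise from $0$ at $t=0$ to
$$\chi_Q=\arcsin\sqrt Q$$
at $t=t_*$. The cheapest history is linear in time, and costs $\chi_Q^2/t_*$. This is the familiar cost for a well mixed annihilating system [11].

Let $\mathcal A(t)$ be the area visited up to time $t$. Since $1/t_*\ge\int_{t_*}^Tdt/t^2$, the total cost of these histories is at least $\chi_Q^2\int\mathcal A\,dt/t^2$. By the Faber–Krahn inequality, the gradient term is at least $\pi j_0^2/\mathcal A(t)$ at each time. The functional is therefore bounded below by
$$\sqrt g\int_1^Tdt\left[\frac{\chi_Q^2\,\mathcal A(t)}{t^2}+\frac{\pi j_0^2}{\mathcal A(t)}\right]\ge2j_0\chi_Q\sqrt{\pi g}\,\ln T .$$

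Up to terms independent of $T$, equality holds for the ground state of a disc of area $\mathcal A=\sqrt\pi j_0t/\chi_Q$. Hence
$$\Theta(g)\simeq2j_0\chi_Q\sqrt{\pi g}\qquad(g\to\infty), \tag{23}$$
which with (1) gives (4).

In the original units, the survivors occupy an empty disc of radius of order $g^{1/4}\sqrt t$. A free particle would spread over the much larger distance $\sqrt{\delta t}$.

### 4.4 One Loop Results at Fixed Dimension

For $Q<1$, the cavity picture extends to $\delta\to\infty$ at fixed $d<2$. Write $\rho=A_d\,t^{-d/2}$, where [17]
$$A_d=\frac1{2\pi\epsilon}+\frac{2\ln8\pi-5}{8\pi}+O(\epsilon).$$
Define $\gamma$ by requiring that a large volume $v$ be empty at time $t$ with probability $\exp[-\gamma\rho(t)v]$.

The wall of the cavity moves much faster than the $A$ particles diffuse. Each new volume element is therefore emptied almost instantaneously, at a cost $\gamma\rho\,d|R_t|$. The cost of the cavity is then given by (8), with $\ln q$ replaced by $\gamma$.

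Minimising as in section 4.3 gives $|R_t|\propto t^{d/2}$ and
$$\theta\simeq\frac{d(d+2)}4\,(\gamma A_d)^{2/(d+2)}\left(\frac{4\Lambda_d\,\delta}{d^2}\right)^{d/(d+2)} . \tag{24}$$

Only $\gamma$ remains to be found. In appendix B we calculate the Gaussian fluctuations about the linear history of $\chi$, with the result
$$\gamma=\chi_Q^2+\frac\epsilon4\,I(2\chi_Q)+O(\epsilon^2). \tag{25}$$
The function $I$ is given by (30), and $I(\omega)\simeq0.0243\,\omega^4$ for small $\omega$. As $\epsilon\to0$, equation (24) reduces to (4).

We can test (25) in $d=1$. There the exact gap probability [21] gives, for $Q\le1/2$,
$$\gamma=\tfrac14\,{\rm Li}_{3/2}\big(4Q(1-Q)\big).$$
Setting $\epsilon=1$, we find:

| | Leading order | One loop | Exact, $d=1$ |
|---|---|---|---|
| Coefficient of $Q^2$ in $\gamma$ | $0.333$ | $0.430$ | $\sqrt2-1=0.414$ |
| $\gamma$ at $Q=1/2$ | $0.617$ | $0.65$ | $\zeta(3/2)/4=0.653$ |

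The entry $0.65$ keeps only the $\omega^4$ term of $I$. A rough estimate of the higher powers raises it to about $0.66$.

### 4.5 $d=d_c$

In two dimensions the couplings run slowly [1,6]. For $\ln t\gg\ln\delta$,
$$\lambda=\frac{4\pi}{\ln t},\qquad g(t)=\frac{4\pi\delta}{\ln t}.$$
They change little while $\ln t$ changes by one, so (1) gives the local exponent:
$$-\frac{d\ln Z}{d\ln t}=\frac{\Theta(g(t))}{\lambda(t)} .$$
For large $\delta$, integrating this gives the whole crossover,
$$\ln Z(t)\simeq-4\pi\delta^2\int_{g(t)}^\infty\frac{\Theta(g)}{g^3}\,dg . \tag{26}$$

When $\ln t\ll\delta$, inserting (23) yields (5). For annihilation the coefficient of $\sqrt\delta\,(\ln t)^{3/2}$ is $\pi j_0/6\approx1.26$. The elementary bound (9), which uses no field theory, gives $\tfrac23j_0\sqrt{\ln2}\approx1.33$. Our result satisfies this bound and lies within $6\%$ of it.

The local exponent reaches the value $Q\delta$ only when $g(t)$ has fallen to $g_c$, that is, at $\ln t_c=4\pi\delta/g_c$. For annihilation, (2) gives
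$$\frac49\;\le\;\frac{\ln t_c}{\delta}\;\le\;\frac{16\pi}{9N_c}\approx0.48 . \tag{27}$$
The logarithmically corrected power law of [1,4,6] is therefore still the final behaviour. However, the time needed to reach it grows exponentially with the diffusivity ratio.

## 5 Conclusion

We have obtained the minority decay exponent in the regime of very unequal diffusion constants, where the one loop calculation breaks down. Near two dimensions the loop expansion is governed by $\epsilon\delta$, and its leading terms sum to (3). At $\epsilon\delta$ of order one the survivors localise. Beyond that point the Smoluchowski formula overestimates the exponent by a factor which grows without bound. The reason is that a fast particle can afford to hide in a rare cavity, an option which no rate equation includes.

Several questions remain open. We have bracketed the threshold for annihilation to within about $7\%$, but have not located it exactly or determined the order of the transition. At finite $\epsilon$ we expect the transition to be rounded. For intermediate $g$ the function $\Theta$ is known only through (14), which could be solved numerically. For $\delta$ of order one our results add nothing to (6).

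A numerical test of (26) should be possible with the method of [22], which follows the whole $B$ distribution for each realisation of the traps. The events involved are rare, so importance sampling of the traps would probably be needed.

## Appendix A: The Lower Bound on $F$

For any real function $n$,
$$\frac{W^2}{4u(1-u)}\ge nW-n^2u(1-u).$$
We choose $n=(1-\beta u)/t$ with a constant $0\le\beta\le1$. To control the boundary term at $t=0$, one may replace $t$ by $t+t_0$ and let $t_0\to0$ at the end.

Since $u$ vanishes at both ends of the time interval, integration by parts gives
$$\int n\,\partial_tu=\int\frac{u-\beta u^2/2}{t^2},\qquad \int n\,\nabla^2u=\beta\int\frac{|\nabla u|^2}{t}\ge0 .$$

Put $p=1+\beta Q$. Then $nV(Q-u)=(V/t)\,[Q-u(p-\beta u)]$. Collecting terms,
$$F\ge\min_u\int\left[\frac{QV}t-\frac{V\,u(p-\beta u)}t+\frac{u^2}{t^2}\,D(u)\right], \tag{28}$$
where
$$D(u)=1+\tfrac32\beta-(2\beta+\beta^2)u+\beta^2u^2=(p-\beta u)^2+c+\beta^2(2Q-1)u$$
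and $c=1+\tfrac32\beta-p^2$.

Define
$$\kappa=\frac{p^2}{4\left(1+\tfrac32\beta\right)} .$$
We use the following two choices of $\beta$.

- For $1/2\le Q\le3/4$, take $\beta=(3-4Q)/3Q$. Then $\kappa=\tfrac29Q(3-2Q)\le\tfrac14$.
- For $Q>3/4$, take $\beta=0$. Then $\kappa=\tfrac14$.

In both cases $c\ge0$. Also $0\le p-\beta u\le p$ and $Q\ge1/2$, so
$$D\ge(p-\beta u)^2\left(1+\frac c{p^2}\right)=\frac{(p-\beta u)^2}{4\kappa}.$$
Writing $w=u(p-\beta u)/t$, the last two terms in (28) are at least
$$-Vw+\frac{w^2}{4\kappa}\ge-\kappa V^2 .$$
This proves (17).

## Appendix B: The Fluctuation Determinant

The probability that a large region is empty at $t=1$ is given by the $A$ part of (10), with the final condition $u=Q$. The uniform saddle point is
$$u=\sin^2\frac{\omega t}2,\qquad n=\frac{\omega}{\sin\omega t},\qquad \omega=2\chi_Q .$$
Its action per unit volume is $\chi_Q^2/\lambda$.

We choose the renormalised rate at each time so that the exact density obeys $\dot\rho=-\lambda(t)\rho^2$. The tree level cost is then exactly $\chi_Q^2\rho$.

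For fluctuations $a_1$ and $\bar a_1$ of wave number $k$, the quadratic action is
$$\bar a_1\left[\partial_t+k^2+2n(1-2u)\right]a_1+\frac{n^2}\lambda\,\bar a_1^2-\lambda u(1-u)\,a_1^2 .$$
This describes a linear Langevin equation, weighted by $\exp\int\lambda u(1-u)a_1^2$. Each mode contributes $\int\lambda u(1-u)\,C\,dt$ to the logarithm of the probability. Here $C$ is the covariance weighted up to time $t$, and it obeys
$$\dot C=-2\left[k^2+2n(1-2u)\right]C-\frac{2n^2}\lambda+2\lambda u(1-u)C^2 .$$

In terms of $P=-2\lambda u(1-u)C$ and $z=k^2$, this becomes
$$\dot P=\omega^2-2\,(z+\omega\cot\omega t)\,P-P^2,\qquad P(0)=0 . \tag{29}$$
At order $\omega^2$ the solution is
$$P_0=\omega^2\int_0^t\frac{s^2}{t^2}\,e^{-2z(t-s)}\,ds .$$

The counterterm for $\lambda$ is proportional to $u(1-u)n^2=\omega^2/4$. Our choice of $\lambda(t)$ requires it to cancel the loop at first order in $Q$, at every time. It therefore subtracts exactly $P_0$.

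The remaining cost per unit volume is $(8\pi)^{-1}\int dz\int dt\,(P-P_0)$. Dividing by $\rho=1/2\pi\epsilon$ gives (25), with
$$I(\omega)=\int_0^\infty dz\int_0^1dt\,(P-P_0). \tag{30}$$
The integral converges for $\omega<\pi$, because $P-P_0=O(z^{-2})$ at large $z$.

At order $\omega^4$ the source in (29) is $\tfrac23\omega^2tP_0-P_0^2$. Integrating each piece gives
$$I=\left(\frac7{216}-\frac J3\right)\omega^4+O(\omega^6),$$
where
$$J=\int_0^1\frac{dr}{r^2}\int_0^r\!\!\int_0^r\frac{s^2s'^2\,ds\,ds'}{2(1+r-s-s')}=\frac1{18}\sum_{m\ge0}\frac{\mu_m}{m+5}.$$
Here $\mu_m$ is the mean of $(x_1+x_2-1)^m$ for independent $x_1,x_2$ with density $3x^2$ on $[0,1]$. The first values are $1,\ \tfrac12,\ \tfrac{13}{40},\ \tfrac9{40}$, and $\mu_m\simeq9/m^2$ at large $m$.

Summing nine terms and estimating the tail by an integral gives $J\approx0.0244$. Hence $I\approx0.0243\,\omega^4$.
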